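\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem*{infA}{\ref{thm:universal}~Theorem (informal)}
\newtheorem*{infB}{\ref{thm:separation}~Theorem (informal)}
\newtheorem*{infC}{\ref{cor:natural}~Corollary (informal)}
\newtheorem*{infD}{\ref{thm:threerows}~Theorem (informal)}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\poly}{\mathrm{poly}}
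\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[1]{|#1\rangle}
\newcommand{\cab}[1]{\|#1\rangle}

\title{On the power of highest weight vectors of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds in geometric complexity theory can always be certified by highest weight vectors (HWVs). Bl\"aser, D\"orfler and Ikenmeyer showed that the HWV of a Young tableau is hard to evaluate in general, but easy when the tableau has small treewidth, and they proposed such HWVs as separating functions. We prove that this class is complete. For forms in $m\ge3$ variables, every integral HWV becomes the HWV of a single tableau of treewidth $O(m)$ after multiplication by a scalar and by minors of the Hessian. If it has a constant-free circuit of size and formal degree $s$, then there is such a tableau of polynomial size and treewidth $O(m+\log(sd))$, where $d$ is the degree of the forms. Consequently, every true border complexity lower bound for a form with nonzero Hessian, such as the padded permanent, is witnessed by one tableau of treewidth $O(m)$. For such forms, tableaux of polylogarithmic treewidth capture exactly the constant-free algebraic natural proofs, up to quasipolynomial overhead. We also answer a question of these authors by constructing semistandard tableaux with three rows and linear treewidth.
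\end{abstract}

{\footnotesize\noindent Geometric complexity theory, highest weight vector, Young tableau, treewidth, algebraic natural proofs, tensor network}

\section{Introduction}

Geometric complexity theory (GCT) \cite{MS01} turns lower bounds into statements about varieties. The forms of degree $d$ in $m$ variables whose border complexity is below a given bound make up a closed set $X$ that is stable under $\GL_m$. A lower bound for a form $p$ is the assertion $p\notin X$. In the main instance, $X$ is the orbit closure of the determinant and $p$ is a padded permanent. We say that a polynomial \emph{separates} $p$ from $X$ if it vanishes on $X$ but not on the whole orbit $\GL_m p$. Whenever $p\notin X$, some highest weight vector (HWV) separates \cite{BI13}.

Every Young tableau $T$ defines a HWV $f_T$, and these span all HWVs. Bl\"aser, D\"orfler and Ikenmeyer \cite{BDI} determined how expensive it is to evaluate $f_T$. The problem is $\#\mathsf P$-hard in general. On the other hand, if $T$ comes with a tree decomposition of width $\tau$, then $f_T$ can be evaluated in time $w^{O(\tau)}$, up to polynomial factors, at points of noncommutative branching program width $w$. They put forward the tableaux of small treewidth as a supply of separating functions that can actually be evaluated.

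Two obstacles lie between this proposal and the general existence statement. A separating HWV is in general a linear combination of very many $f_T$, none of which needs to vanish on $X$. Moreover, the tableaux in this combination may have large treewidth. So it is not clear that tableaux of small treewidth can prove the lower bounds that are true, or even those that have efficient proofs of another kind. We show that they can.

\section{Our contributions}

Our main result removes both obstacles at once. Let $\Delta_1,\dots,\Delta_m$ be the leading principal minors of the normalized Hessian matrix of a form at the first unit vector. These are HWVs. By the \emph{complexity} of an integer polynomial we mean the least common bound on the size and the formal degree of a constant-free circuit for it.

\begin{infA}
Let $m\ge3$. For every integral HWV $F$ there is one tableau $T$ of treewidth $O(m)$ with $f_T=c\,F\,\Delta_1^{a_1}\cdots\Delta_m^{a_m}$ and $c\ne0$. If $F$ has complexity $s$, then there is such a $T$ of size $\poly(s,m,d)$ and treewidth $O(m+\log(sd))$.
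\end{infA}

The proof shows that a tableau can carry out a computation. Its columns are determinants, and the Hessian supplies an inner product with which they can be wired together. From these parts we build Boolean gates and a gate that selects a coefficient of the form. A formula made from these gates then adds up the monomials of $F$ inside a single tableau, and the tableau inherits the treewidth of the formula.

\begin{infB}
Let $X$ be defined over $\IQ$ and let $p\notin X$ have $k\ge3$ essential variables. Then a single tableau separates $p$ from $X$. If $p$ has nonzero Hessian, then treewidth $O(k)$ suffices, and any separating equation of complexity $s$ can be replaced by a tableau of size $\poly(s,k,d)$ and treewidth $O(k+\log(sd))$.
\end{infB}

The bound $O(k)$ is optimal in general. The theorem applies to the padded permanent. Since tableaux of small treewidth in turn have small circuits, we obtain a combinatorial characterization of algebraic natural proofs.

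\begin{infC}
Up to quasipolynomial overhead, a lower bound for a form with nonzero Hessian has a constant-free algebraic natural proof if and only if it is proved by a small tableau of polylogarithmic treewidth.
\end{infC}

Semistandard tableaux with two rows and $n$ distinct entries have treewidth $O(\sqrt n)$, and \cite[Section~7]{BDI} asks whether this persists for any larger constant number of rows. It does not.

\begin{infD}
For every even $d$ there are semistandard tableaux with three rows, content $n\times d$ and treewidth $\Omega(n)$.
\end{infD}

These theorems describe the reach of a method. They do not prove a new lower bound for the permanent. They also leave open the questions in \cite{BDI} on polynomial relations between Waring rank, border Waring rank and branching program width.

\section{Related work}

The closest precedent for Theorem~\ref{thm:universal} is the theorem of Sturmfels and Whiteley \cite{SW91} in projective geometry. They showed that in rank at least three a multihomogeneous integral bracket polynomial becomes a single expression in joins and meets after multiplication by a bracket monomial. We take from them the idea of buying addition at the price of a harmless factor. Their setting provides many independent vectors, whereas we have one symmetric tensor and must also control the treewidth. Evaluating a form in a frame built from its own covariants is a classical device of invariant theory.

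B\"urgisser and Ikenmeyer \cite{BI13} used single combinatorial HWVs, called obstruction designs, to prove border rank lower bounds for matrix multiplication. Algebraic natural proofs were introduced in \cite{FSV18,GKSS17}. Van den Berg, Dutta, Gesmundo, Ikenmeyer and Lysikov \cite{BDGIL} proved that they can be assumed to be HWVs at quasipolynomial cost. That result gives a circuit for a HWV and does not bound the number or the treewidth of the tableaux needed to express it.

Our networks are Holant gadgets, and those on three indices are Penrose's diagrams \cite{Pen71}. Linear combinations of gadgets are known to yield all invariant tensors in considerable generality, see \cite{You24}. We are not allowed linear combinations, and in this respect our construction resembles universality proofs for graphical calculi such as \cite{Had15}. The correspondence between tree-like tensor contractions and arithmetic circuits is well known, see \cite{CDM16}. Treewidth also governs the symmetric circuit complexity of homomorphism polynomials \cite{DPS26}.

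Theorem~\ref{thm:threerows} rests on the monotone expanders of Bourgain and Yehudayoff \cite{BY13}, in the form given by Dujmovi\'c, Sidiropoulos and Wood \cite{DSW16}.

\section{Highest weight vectors and networks}
\label{sec:networks}

Throughout, $d\ge2$, $m\ge3$ and $[m]=\{1,\dots,m\}$. A tensor $p\in\Sym^d\IC^m$ has entries $p_I$ for $I\in[m]^d$, and we identify it with the form $p(x)=\sum_Ip_Ix_{i_1}\cdots x_{i_d}$. A matrix $h$ acts by $hp:=h^{\otimes d}p$, so that $(hp)(x)=p(h^tx)$. The number of \emph{essential variables} of $p$ is the least $k$ such that $\GL_mp$ meets $\Sym^d\IC^k$. If $k=m$, then $p$ is \emph{concise}. Equivalently, $\partial_\xi p\neq0$ for all $\xi\ne0$. We say that $p$ has \emph{nonzero Hessian} if its Hessian determinant, taken in the essential variables, is not identically zero.

A polynomial $F$ on $\Sym^d\IC^m$ is a \emph{HWV of weight} $\nu$ if
\[
F(gp)=g_{11}^{\nu_1}\cdots g_{mm}^{\nu_m}F(p)\qquad\text{for all lower triangular }g\in\GL_m .
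\]
A \emph{tableau} $T$ is a filling of a Young diagram with at most $m$ rows in which every entry occurs exactly $d$ times. Its \emph{size} is the number of distinct entries. For $k\le m$ let $\eps_k(i_1,\dots,i_k)$ be the sign of $(i_1,\dots,i_k)$ if this is a permutation of $[k]$, and $0$ otherwise. As a multilinear form, $\eps_k$ is the determinant of the top $k$ coordinates of $k$ vectors. The HWV of $T$ is
\begin{equation}\label{eq:fT}
f_T(p)=\sum_{\iota}\ \prod_{\text{columns }C}\eps_{|C|}(\iota|_C)\prod_{\text{entries }v}p_{\iota|_v},
\end{equation}
where $\iota$ ranges over all maps from the boxes to $[m]$, and $\iota|_v$ lists the values on the $d$ boxes containing $v$. This is the function of \cite[Section~5]{BDI}, expanded in the standard basis. The order of the columns is irrelevant, so we specify tableaux by listing their columns.

The graph $G_T$ has the entries as vertices, and two entries are adjacent if they share a column. The \emph{treewidth of $T$} is that of $G_T$. To \emph{append} $T'$ to $T$ means to take the columns of both, with disjoint sets of entries. This multiplies the HWVs, and the treewidth is the larger of the two.

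Let $Q(p)$ be the symmetric matrix with entries $p_{ij1\dots1}$, and let $\Delta_k(p)$ be its leading principal $k\times k$ minor. In particular $\Delta_1(p)=p_{1\dots1}$. We have $k!\,\Delta_k=f_{H_k}$, where $H_k$ has two columns $1,\dots,k$ and $d-2$ one-box columns for each entry. The treewidth of $H_k$ is $k-1$.

Call $p$ \emph{regular} if all $\Delta_k(p)$ are nonzero. By Gram--Schmidt orthogonalization there is then a lower triangular $g$ with $gQ(p)g^t=I$. We call $g$ a \emph{frame} for $p$ and put $\delta_k:=(g_{11}\cdots g_{kk})^{-1}$, so that $\delta_k^2=\Delta_k(p)$.

\begin{definition}
A \emph{network} consists of nodes with ordered legs. A node with $k\le m$ legs carries the tensor $\eps_k$. Some legs are joined in pairs by \emph{wires}, and the others are \emph{open}. The \emph{value} of the network is the tensor on the open legs obtained by summing over one index in $[m]$ for each wire. A network \emph{realizes} a tensor if its value is a nonzero rational multiple of that tensor.

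If the open legs are partitioned into \emph{slots}, then the \emph{graph of the network} has the wires and slots as vertices. Two of them are adjacent if they meet a common node.
\end{definition}

Suppose a network $\CN$ has $L$ slots with $d$ legs each. We turn it into a tableau $T(\CN)$. Each node becomes a column whose boxes are its legs. Each slot becomes an entry, written into its $d$ legs. Each wire becomes an entry, written into its two legs and into $d-2$ additional one-box columns. The graph $G_{T(\CN)}$ is the graph of $\CN$.

\begin{lemma}\label{lem:frame}
Let $\CN$ have value $\Theta$ and $n_k$ nodes with $k$ legs. If $p$ is regular with frame $g$, then
\[
f_{T(\CN)}(p)=\delta_1^{n_1}\cdots\delta_m^{n_m}\cdot\big\langle\Theta,(gp)^{\otimes L}\big\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the standard bilinear pairing, with one copy of $gp$ for each slot.
\end{lemma}
\begin{proof}
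In \eqref{eq:fT}, the entry of a wire together with its additional one-box columns contributes $Q(p)$, and a slot contributes $p$. Since $g$ is lower triangular, $\eps_k(v_1,\dots,v_k)=\delta_k\,\eps_k(gv_1,\dots,gv_k)$. Apply this at every node. Each $Q(p)$ is replaced by $gQ(p)g^t=I$, and the tensor $p$ in each slot by $gp$.
\end{proof}

\section{Boolean gadgets}

For distinct indices $i,j,k$ let $E_{ij}$ and $E_{ijk}$ be the signed sums of all permutations of $e_i\otimes e_j$ and of $e_i\otimes e_j\otimes e_k$. These tensors and the unit vectors are realizable. Indeed, $\eps_1=e_1$, and for $k\ge2$ joining $\eps_{k-1}$ to the first $k-1$ legs of $\eps_k$ gives $(k-1)!\,e_k$. Joining the vectors $e_l$ with $l\notin S$ to $\eps_m$ gives $\pm E_S$. We call these networks for $e_k$, $E_{ij}$ and $E_{ijk}$, and also a lone node $\eps_m$, \emph{blocks}. A block has $O(m^2)$ wires.

Attaching $E_{ij}$ to a leg applies a quarter turn in the plane $\langle e_i,e_j\rangle$ and kills the other unit vectors. Attaching it twice \emph{projects} the leg to this plane, up to sign.

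For $2\le k\le m$ put
\[
\leg0_k:=e_1,\qquad \leg1_k:=e_k,\qquad \cab b_k:=\leg b_k\otimes\leg b_k .
\]
A leg carrying $\leg b_k$ has \emph{type} $k$. A pair of legs carrying $\cab b_k$ is a \emph{cable} of type $k$. Two cables of the same type are joined leg by leg, which forces their bits to agree. We omit tensor signs between such symbols, and $[\,\cdot\,]$ denotes the truth value of a statement.

\begin{lemma}\label{lem:gadgets}
The following tensors are realizable, for all choices of types.
\begin{enumerate}
\item \emph{Copy:} $\sum_b\cab b_{k_1}\cdots\cab b_{k_r}$, with $O(r+1)$ blocks.
\item \emph{Sign:} $\sum_b(-1)^b\cab b_k$, with $O(1)$ blocks.
\item \emph{Clause:} the sum of $\cab{b_1}_{k_1}\cdots\cab{b_r}_{k_r}$ over the assignments that satisfy a given clause with $r$ literals, with $O(r+1)$ blocks.
\item \emph{Parity:} $\sum_{a+b+c\text{ even}}\leg a_k\leg b_k\leg c_k$, with $O(1)$ blocks.
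\item \emph{Selector:} $\sum_{i=1}^m e_i\otimes\leg{[i=2]}_2\cdots\leg{[i=m]}_m$, with one node $\eps_m$ and $m-1$ further blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j,k\ge2$ be distinct. This is where we need $m\ge3$. Project the first leg of $E_{1jk}$ to $\langle e_1,e_j\rangle$ and the second to $\langle e_1,e_k\rangle$. This realizes
\[
\Lambda=e_1\otimes e_k\otimes e_j+e_j\otimes e_1\otimes e_k-e_j\otimes e_k\otimes e_1 .
\]
Projecting also the third leg to $\langle e_j,e_k\rangle$ realizes
\[
\Gamma=e_1\otimes e_k\otimes e_j+e_j\otimes e_1\otimes e_k .
\]

(1) Joining two copies of $\Gamma$ along their third legs gives $\sum_b\cab b_j\cab{1-b}_k$. Attaching $E_{1k}$ to both legs of a cable of type $k$ \emph{negates} its bit, and the two signs cancel. So we obtain $V_{jk}=\sum_b\cab b_j\cab b_k$. Joining one leg of type $k$ of $V_{jk}$ to one leg of type $k$ of another $V_{jk}$ gives $\sum_b\cab b_j\cab b_j\cab b_k$. Repeating this adds as many cables as we wish. The type of a cable is changed by joining it to a suitable $V$, and a cable is deleted by joining its two legs to each other.

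(2) Attach $E_{1j}$, $E_{1k}$ and $E_{jk}$ to the three legs of $\Gamma$. The two summands are exchanged and acquire the relative sign $(-1)^3$, so we get $\pm(e_1\otimes e_k\otimes e_j-e_j\otimes e_1\otimes e_k)$. Joining this to $\Gamma$ along the last two legs gives $\pm(\cab0_j-\cab1_j)$.

(3) Joining two copies of $\Lambda$ along their third legs gives $\sum_{(a,b)\ne(0,0)}\cab a_j\cab b_k$. With negations and changes of type we get all clauses with two literals. For a clause $\ell_1\vee\dots\vee\ell_r$ we use a new copy gadget for a bit $z$, a sign gadget, and the identity
\[
\sum_{z\in\{0,1\}}(-1)^z\prod_{i=1}^r[\,\neg z\vee\neg\ell_i\,]=1-\prod_{i=1}^r[\,\neg\ell_i\,].
\]

(4) For $\alpha\in\{1,j,k\}$ let $L_\alpha$ be the $3\times3$ matrix obtained by fixing the first index of $E_{1jk}$ to $\alpha$. Then $L_\alpha L_\beta=e_\beta e_\alpha^t-[\alpha=\beta]I$. Hence a cycle of four blocks $E_{1jk}$ realizes the tensor
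\[
K(\alpha,\beta,\gamma,\eta)=\mathrm{tr}(L_\alpha L_\beta L_\gamma L_\eta)=[\alpha=\beta][\gamma=\eta]+[\alpha=\eta][\beta=\gamma]
\]
with indices in $\{1,j,k\}$. Two copies of it give
\[
\sum_{x,y}K(\alpha,\beta,x,y)K(x,\gamma,y,\eta)=2[\alpha=\beta][\gamma=\eta]+[\beta=\gamma][\alpha=\eta]+[\alpha=\gamma][\beta=\eta].
\]
Join $e_1$ to the leg $\eta$. Pass each of the other three legs through a copy gadget, entering through one leg of a cable of type $k$ and leaving through the other. This restricts the three legs to $\leg a_k\leg b_k\leg c_k$ and makes the bits $a,b,c$ available on further cables. The patterns $abc=000,110,011,101$ have weights $4,2,1,1$, and the odd patterns have weight $0$. Now add bits $z,z'$ with the clauses $\neg z\vee c$ and $\neg z'\vee a\vee b\vee c$. This multiplies the weight by $2^c\,2^{a\vee b\vee c}$, so that all four even patterns get weight $4$.

(5) For $k=2,\dots,m$ attach $E_{1k}$ to the $k$-th leg of $\eps_m$, oriented so that $\leg0_k$ is sent to $e_k$ and $\leg1_k$ to $-e_1$. If all bits are $0$, the first leg carries $e_1$. If only the $k$-th bit is $1$, it carries $e_k$, because the sign of the transposition $(1\,k)$ cancels the sign of $-e_1$. If two bits are $1$, the determinant vanishes.
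\end{proof}

\section{From polynomials to tableaux}

We use Boolean formulas as an intermediate language.

\begin{definition}
A \emph{signed formula} $\Phi$ consists of a CNF, a set of \emph{signed} variables, and $r$ disjoint \emph{output groups} of variables $(b_{a,2},\dots,b_{a,m})$, $a\in[r]$. An assignment is \emph{valid} if it satisfies the CNF and each group contains at most one true variable. We then put $i_a=k$ if $b_{a,k}$ is true, and $i_a=1$ if no variable of the group is true. The \emph{sign} of an assignment is $-1$ to the number of true signed variables. Let
\[
\Theta_\Phi:=\sum_{\text{valid assignments}}\text{sign}\cdot e_{i_1}\otimes\dots\otimes e_{i_r}.
\]
The groups are partitioned into \emph{slots}. The \emph{graph} of $\Phi$ has the variables and slots as vertices. It has a clique on the variables of each clause, and a clique on each group together with its slot. The \emph{width} of $\Phi$ is the treewidth of this graph, and $|\Phi|$ is the number of variables and clauses. If there are $L$ slots with $d$ groups each, then $\Phi$ \emph{computes} the polynomial $P(q)=\langle\Theta_\Phi,q^{\otimes L}\rangle$.
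\end{definition}

Changing the sign of one coordinate of $\IC^m$ changes each $\eps_k$ at most by a sign. So a network can only realize tensors that are homogeneous under such sign changes. We show that this is the only restriction. For $\chi=(\chi_2,\dots,\chi_m)\in\{0,1\}^{m-1}$ let $\Theta^\chi$ be the part of a tensor $\Theta$ in which each index $k\ge2$ occurs $\chi_k$ times modulo $2$. Define $P^\chi$ for polynomials in the same way. Then $P=\sum_\chi P^\chi$, and each $P^\chi$ is a linear combination of translates of $P$ by diagonal sign matrices.

\begin{proposition}\label{prop:compile}
Let $\Phi$ be a signed formula of width $w$. For every $\chi$, the tensor $\Theta_\Phi^\chi$ is realized by a network with $O(|\Phi|(w+m)m^2)$ wires whose graph has treewidth $O(w+m)$. Its open legs and slots correspond to the groups and slots of $\Phi$.
\end{proposition}
\begin{proof}
Choose a rooted tree decomposition of the graph of $\Phi$ of width $w$ with $O(|\Phi|)$ bags. By duplicating bags we may assume that each bag has at most two children, and that each clause, each signed variable and each group is assigned to a bag of its own that contains it. The bag of a group also contains its slot.

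In each bag we place a copy gadget for each of its variables, and we join it by cables to the copy gadgets of the same variable in adjacent bags. The bags containing a variable form a subtree, so the network sums over exactly one bit per variable. Clause and sign gadgets are attached in their bags. In the bag of group $a$, the variable $b_{a,k}$ receives a cable of type $k$. One leg of this cable goes to a selector, whose remaining leg is the $a$-th open leg of the network. We call the other leg of the cable \emph{spare}.

For each $k\ge2$ we add up the spare legs of type $k$ modulo $2$ along the tree. Each bag combines the legs of type $k$ coming from its children and its own spare leg, if any, by at most two parity gadgets. It passes the result to its parent, or passes $e_1$ if there is nothing to combine. At the root we join the result to $\leg{\chi_k}_k$.

By Lemma~\ref{lem:gadgets}, an assignment contributes if and only if it is valid and has the parities $\chi$. It then contributes its term of $\Theta_\Phi$, times a nonzero rational constant that does not depend on the assignment. Each bag has $O(w+m)$ blocks, which gives the bound on the number of wires.

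To decompose the graph of the network, use the same tree. Into each bag put its slots and all wires that end at an outer leg of one of its blocks. These are $O(w+m)$ vertices, and each such wire lies in one bag or in two adjacent bags. For each block, attach a new bag containing the at most $m$ wires and slots at its largest node. To this new bag attach, for each vector $e_l$ inside the block, a bag containing the wires at its node $\eps_l$. These include all wires at the accompanying node $\eps_{l-1}$. The result is a tree decomposition of width $O(w+m)$.
\end{proof}

A circuit is \emph{constant-free} if its inputs are variables and the constants $\pm1$. Its \emph{formal degree} is $1$ at all inputs, the maximum over the children at a sum gate, and the sum over the children at a product gate. A polynomial has \emph{complexity} at most $s$ if it has a constant-free circuit whose size and formal degree are at most $s$.

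\begin{lemma}\label{lem:encode}
Let $F\ne0$ be a homogeneous integer polynomial of degree $D$ on $\Sym^d\IC^{m'}$.
\begin{enumerate}
\item[(a)] If $m'=m$, then a signed formula of width $O(m)$ computes $q_{1\dots1}^{L-D}F(q)$ for some $L\ge D$.
\item[(b)] If $F$ has complexity at most $s$ and $h$ is an $m'\times m$ matrix with entries in $\{0,\dots,sd\}$, then a signed formula of size $\poly(s,m,d)$ and width $O(m+\log(sd))$ computes $q_{1\dots1}^{L-D}F(hq)$ for some $L\ge D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $F$ as a sum of $M$ monomials with coefficients $\pm1$, allowing repetitions. Take Boolean variables $y_1,\dots,y_M$ and $z_0,\dots,z_M$, and require $z_0=0$, $z_M=1$ and $z_t=z_{t-1}+y_t$ over the integers. Then exactly one $y_t$ is true. Let $y_t$ be signed if the $t$-th coefficient is $-1$. The $t$-th monomial gets $D$ slots of its own. We require each of their output variables to be either false or equal to $y_t$, in such a way that the slots spell the factors of the monomial when $y_t$ is true. When $y_t$ is false, they spell $(1,\dots,1)$. The formula computes the stated polynomial with $L=MD$. The bags $\{z_{t-1},y_t,z_t\}$, and the bags consisting of $y_t$, a slot and one of its groups, show that the width is $O(m)$.

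(b) We use depth reduction in the form of \cite{AJMV98}: over any commutative semiring, a circuit of size and formal degree at most $s$ can be converted into one of size $\poly(s)$ and depth $O(\log s)$, with unbounded sums and binary products. We treat $-1$ as an input. After padding with factors $1$, the gates lie on levels $0,\dots,H$ with $H=O(\log s)$. Level $0$ consists of inputs, and each higher gate is a sum of products of two gates of the previous level. There are $\poly(s)$ gates and summands. Thus $F$ is a sum over parse trees, all of which have the shape of the complete binary tree with $L=2^H$ leaves.

Give each node $v$ of this tree an unknown $\gamma_v$ that ranges over the gates of its level, with the output gate at the root. Give each inner node a second unknown that chooses a summand of $\gamma_v$, and require the children of $v$ to carry its two factors. Each leaf $v$ gets one slot, and for each $a\in[d]$ two unknowns $j_a\in[m]$ and $y_a\in[sd]$. The $a$-th group of the slot spells $j_a$. If $\gamma_v$ is the variable with index $(i_1,\dots,i_d)$, we require $y_a\le h_{i_aj_a}$. If $\gamma_v=\pm1$, we require $j_a=y_a=1$. A signed variable records whether $\gamma_v=-1$.

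Summing over the $j_a$ and $y_a$, a leaf contributes $(hq)_{i_1\dots i_d}$ in the first case and $\pm q_{1\dots1}$ in the second. The parse trees with $D'$ variable leaves add up to the homogeneous part of $F$ of degree $D'$, which is zero unless $D'=D$. So the total is $q_{1\dots1}^{L-D}F(hq)$.

Every constraint involves $O(1)$ unknowns with ranges of size $\poly(s,m,d)$. In binary notation it becomes polynomially many clauses on $O(\log(smd))$ bits. For a tree decomposition, take one bag per inner node, with its unknowns and those $\gamma$ that belong to its children. At a leaf $v$, take one bag with $\gamma_v$, the signed variable and the slot. For each $a$, attach to it a bag that contains in addition $j_a$, $y_a$ and the $a$-th group. The width is $O(m+\log(sd))$.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $d\ge2$ and $m\ge3$, and let $F\ne0$ be a HWV on $\Sym^d\IC^m$ with integer coefficients. There are a tableau $T$, a number $c\in\IQ\setminus\{0\}$ and integers $a_k\ge0$ such that
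\[
f_T=c\,F\,\Delta_1^{a_1}\cdots\Delta_m^{a_m}.
\]
One can choose $T$ of treewidth $O(m)$. If $F$ has complexity at most $s$, then one can alternatively choose $T$ of size $\poly(s,m,d)$ and treewidth $O(m+\log(sd))$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:encode}, with $h=I$ in part (b), gives a signed formula that computes $P=\Delta_1^{L-D}F$. This is a HWV of some weight $\nu$ with $\sum_k\nu_k=Ld$. All its monomials have weight $\nu$, so $P=P^\chi$ for $\chi_k\equiv\nu_k\pmod 2$. Let $\CN$ be the network from Proposition~\ref{prop:compile}. For regular $p$ with frame $g$, Lemma~\ref{lem:frame} gives
\[
f_{T(\CN)}(p)=c\prod_k\delta_k^{n_k}\cdot P(gp)=c\,P(p)\prod_k\delta_k^{\,n_k-\nu_k+\nu_{k+1}},
\]
where $\nu_{m+1}=0$. Changing the signs of rows of $g$ gives another frame, and it changes the signs of the $\delta_k$ arbitrarily. Since $P\neq0$, all exponents are therefore even, and the last product is a Laurent monomial in the $\Delta_k(p)$. Appending $Ld$ copies of each $H_k$ makes its exponents nonnegative and preserves the bounds on size and treewidth. Regular points are dense, so we obtain an identity of polynomials.
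\end{proof}

\section{Separating tableaux}

In this section $X\subseteq\Sym^d\IC^m$ is Zariski closed, stable under $\GL_m$ and defined over $\IQ$. Then $X$ is stable under all $m\times m$ matrices, and its ideal is generated by homogeneous integer polynomials. The orbit closure of the determinant and the sets of bounded border Waring rank, border branching program width or border circuit size are of this kind. We say that $T$ separates if $f_T$ does.

\begin{theorem}\label{thm:separation}
Let $p\notin X$ have $k\ge3$ essential variables.
\begin{enumerate}
\item[(a)] Some tableau separates $p$ from $X$.
\item[(b)] If $p$ has nonzero Hessian, then some tableau of treewidth $O(k)$ separates.
\item[(c)] If $p$ has nonzero Hessian and a homogeneous polynomial $F$ of complexity at most $s$ separates, then some tableau of size $\poly(s,k,d)$ and treewidth $O(k+\log(sd))$ separates.
\end{enumerate}
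\end{theorem}

We may move $p$ into $\Sym^d\IC^k$. Let $\pi_k$ be the projection to the first $k$ coordinates and put $X'=X\cap\Sym^d\IC^k$. Then $\pi_k(X)\subseteq X'$, and $f_T=f_T\circ\pi_k$ if $T$ has at most $k$ rows. So it suffices to separate $p$ from $X'$ by such a tableau, and we apply the previous sections with $k$ in place of $m$.

\begin{proof}[Proof of \textup{(b)} and \textup{(c)}]
Choose $x\in\IC^k$ with $p(x)=1$ at which the Hessian matrix is invertible. Let $\beta$ be this matrix divided by $d(d-1)$, viewed as a bilinear form. Euler's identity gives $\beta(x,x)=1$, so $x$ extends to an orthonormal basis. The matrix with these basis vectors as rows moves $p$ to a point $q^*$ with $Q(q^*)=I$. In particular $q^*_{1\dots1}=1$, and the identity is a frame for $q^*$.

We need a signed formula that computes a polynomial $P$ with $P|_{X'}=0$ and $P(q^*)\ne0$. For (b), apply Lemma~\ref{lem:encode}(a) to a homogeneous integer equation of $X'$ that is nonzero at $q^*$.

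For (c), consider $F(hq^*)$ as a polynomial in the entries of an $m\times k$ matrix $h$. It is nonzero, because every point of $\GL_mp$ has the form $hq^*$. Its degree is at most $sd$, so it is nonzero at some $h$ with entries in $\{0,\dots,sd\}$. Since $hX'\subseteq X$, Lemma~\ref{lem:encode}(b) gives the required formula.

Choose $\chi$ with $P^\chi(q^*)\neq0$. The polynomial $P^\chi$ vanishes on $X'$, because it is a combination of translates of $P$. Let $\CN$ be the network from Proposition~\ref{prop:compile}. By Lemma~\ref{lem:frame}, $f_{T(\CN)}$ is nonzero at $q^*$ and vanishes at all regular points of $X'$. After appending $H_1,\dots,H_k$ it vanishes at the remaining points of $X'$ too, and it is still nonzero at $q^*$.
\end{proof}

For forms whose Hessian vanishes we have to replace $Q$. This needs a geometric lemma.

\begin{lemma}\label{lem:bertini}
Let $p$ be a concise form of degree $d\ge2$ in $k\ge3$ variables.
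\begin{enumerate}
\item[(i)] If a general linear form divides some $\partial_\xi p$ with $\xi\ne0$, then $p$ has nonzero Hessian.
\item[(ii)] The restriction of $p$ to a general hyperplane is concise.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u$ be the greatest common divisor of all $\partial_\xi p$. The forms $\ell_\xi=\partial_\xi p/u$ make up a linear system of projective dimension $k-1$ without fixed components. Each member has finitely many linear factors, and the hyperplanes form a family of dimension $k-1$. So the hypothesis implies that a general member has a linear factor.

By Bertini's theorem, a general member is irreducible unless the system is composed with a pencil. In the latter case the components of its members move in a family of dimension at most one, which is impossible because $k-1\ge2$. Hence the $\ell_\xi$ are linear, and $\xi\mapsto\ell_\xi$ is a bijection onto the linear forms. The gradient of $p$ is thus $u$ times an invertible linear map. It is dominant, so its Jacobian determinant is nonzero.

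(ii) Otherwise, for a general linear form $\ell$ there is $\xi\ne0$ with $\ell(\xi)=0$ and $\ell\mid\partial_\xi p$. By the proof of (i), $\partial_\xi p=u\ell_\xi$ and $\ell$ is proportional to $\ell_\xi$. So $\xi$ is general, and $d\,p(\xi)=u(\xi)\ell_\xi(\xi)=0$. This contradicts $p\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:separation}(a)}]
Consider a filling as in a tableau, except that two occurrences of entries are not placed in any column. Fixing the indices of these two occurrences in \eqref{eq:fT} gives a matrix $B(q)$ of polynomials. We call $B$ a \emph{metric} if it is symmetric. For example, $Q$ is a metric.

Using a fresh copy of $B$ for each wire, Lemma~\ref{lem:frame} holds with the same proof, where regularity and frames now refer to $B$. The leading minors of $B$ are again multiples of HWVs of tableaux. Suppose that some $q\in\GL_kp$ with $q_{1\dots1}\ne0$ is regular for $B$, with frame $g$. We choose a homogeneous integer equation of $X'$ that is nonzero at $gq$ and finish as in (b).

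Since the orbit $\GL_kp$ is irreducible, it remains to prove the following claim for $j=k$.

\emph{For $3\le j\le k$ there is a metric whose first $j$ leading minors are nonzero at a general point $q$ of the orbit.}

By Lemma~\ref{lem:bertini}(ii), the form $\pi_jq$ is concise in $j$ variables. If it has nonzero Hessian, then $Q$ works, by the first paragraph of the proof of (b). This is always the case for $j=3$, because a concise ternary form has nonzero Hessian by the theorem of Gordan and Noether \cite{GN76}.

Now let $j\ge4$, let the Hessian of $\pi_jq$ vanish, and let $B$ be a metric for $j-1$. By Lemma~\ref{lem:bertini}(i) and the generality of $q$, no nonzero first partial derivative of $\pi_jq$ is divisible by $x_j$. This says that the matrix $(q_{Ja})$, with rows $J\in[j-1]^{d-1}$ and columns $a\in[j]$, has rank $j$. Let $g$ be a frame for the leading $(j-1)\times(j-1)$ part of $B(q)$. Define vectors $v_I$ for $I\in[j-1]^{d-1}$ by
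\[
(v_I)_a=\sum_J g_{I_1J_1}\cdots g_{I_{d-1}J_{d-1}}\,q_{Ja}.
\]
Their projections to the first $j$ coordinates span $\IC^j$.

For positive integers $c_I$, consider the tensor $\Theta=\sum_Ic_I\,e_I\otimes e_I$, where $e_I=e_{I_1}\otimes\dots\otimes e_{I_{d-1}}$. It has the form $\Theta_\Phi$: take $c_I$ variables for each $I$, require exactly one of all these variables to be true, and let it dictate the outputs. Every index occurs an even number of times in each term. So Proposition~\ref{prop:compile} realizes $\Theta$ by a network in dimension $j-1\ge3$.

Use $B$ for its wires. Write one new entry into the first $d-1$ open legs and another into the last $d-1$, leaving one occurrence of each unplaced. The computation in Lemma~\ref{lem:frame} shows that the resulting matrix is
\[
B'(q)=\gamma\sum_Ic_I\,v_Iv_I^t\qquad\text{with }\gamma\ne0 .
\]
This formula holds wherever the frame exists, so $B'$ is a metric. By the Cauchy--Binet formula, the first $j$ leading minors of $\sum_Ic_Iv_Iv_I^t$ are nonzero polynomials in the $c_I$. We choose the $c_I$ so that none of them vanishes.
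\end{proof}

\begin{remark}
The bound in (b) is optimal up to a constant. Let $X$ consist of the forms with fewer than $k$ essential variables. A tableau with fewer than $k$ rows that vanishes on $X$ vanishes everywhere. So a separating tableau has a column with at least $k$ distinct entries, and its treewidth is at least $k-1$.
\end{remark}

\begin{corollary}
Let $d>r\ge2$ and let $z$ be a new variable. If $z^{d-r}\per_r\notin\overline{\GL_{d^2}\det_d}$, then this is witnessed by a single tableau of treewidth $O(r^2)$.
\end{corollary}
\begin{proof}
At the all-ones matrix $J$, the Hessian matrix of $\per_r$ is $(r-2)!\,(J-I)\otimes(J-I)$, which is invertible. So $\nabla\per_r$ is dominant. The gradient of $z^{d-r}\per_r$ is proportional to $\big((d-r)\per_r/z,\nabla\per_r\big)$. It is dominant as well, since $z$ can be varied freely and the gradient is homogeneous of positive degree. Hence the padded permanent has $r^2+1$ essential variables and nonzero Hessian, and Theorem~\ref{thm:separation}(b) applies.
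\end{proof}

Part (c) has a converse by standard dynamic programming.

\begin{proposition}\label{prop:converse}
If $T$ has size $n$ and treewidth $\tau$, then $f_T$ has complexity at most $\poly(n,d)\cdot m^{d(\tau+1)}$.
\end{proposition}
\begin{proof}
Regard each entry $v$ as an unknown $\iota|_v\in[m]^d$. Each factor in \eqref{eq:fT} depends on a clique of $G_T$. Choose a binary tree decomposition of width $\tau$ with $O(nd)$ bags, and assign each factor to a bag of its own. Going from the leaves to the root, compute for each bag and each assignment to its unknowns the sum over all unknowns that occur only below it. This takes $O(m^{d(\tau+1)})$ operations per bag, and the formal degree is $O(nd)$.
\end{proof}

Algebraic natural proofs are measured against the number $N=\binom{m+d-1}{d}$ of coefficients of a form, in a regime where $m$ and $d$ are polylogarithmic in $N$. Theorem~\ref{thm:separation}(c) and Proposition~\ref{prop:converse} give the following characterization.

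\begin{corollary}\label{cor:natural}
Consider a family of pairs $(X,p)$ with $m,d\le\log^{O(1)}N$, where $p$ has at least three essential variables and nonzero Hessian. The following are equivalent.
\begin{enumerate}
\item There are separating homogeneous polynomials of complexity $2^{\log^{O(1)}N}$.
\item There are separating tableaux of size $2^{\log^{O(1)}N}$ and treewidth $\log^{O(1)}N$.
\end{enumerate}
If $m=O(\log N)$, then separating homogeneous polynomials of complexity $\poly(N)$ yield separating tableaux of size $\poly(N)$ and treewidth $O(\log N)$.
\end{corollary}

\begin{question}
Can the tableaux in Theorems~\textup{\ref{thm:universal}} and~\textup{\ref{thm:separation}} be chosen semistandard?
\end{question}

\section{Treewidth of semistandard tableaux}

A tableau is \emph{semistandard} if its entries increase weakly along rows and strictly down columns. It has \emph{content} $n\times d$ if each of $1,\dots,n$ occurs $d$ times.

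\begin{theorem}\label{thm:threerows}
There is $c>0$ such that for every even $d$ and infinitely many $n$ there is a semistandard tableau $T$ with three rows, content $n\times d$ and treewidth at least $cn$. If $4\mid d$, then also $f_T\ne0$.
\end{theorem}
\begin{proof}
By \cite{DSW16} there is an infinite family of bipartite expanders $H$, with ordered colour classes $A$ and $B$, whose edge sets are unions of three order-preserving matchings $M_1,M_2,M_3$. We may take the matchings disjoint. Expanders have no balanced separators of sublinear size, so $H$ has treewidth $\Omega(|A|+|B|)$.

Subdivide each edge $e=ab\in M_3$ into a path $a,z_e,y_e,x_e,b$, and call the resulting graph $H'$. Order the three sets $Z,Y,W$ of the new vertices $z_e,y_e,x_e$ as the edges of $M_3$ are ordered. Number the vertices of $H'$ by $1,2,\dots$ in the order $Z,A,Y,B,W$. Colour the edges as follows:
\[
\text{red: }\ z_ey_e,\ \ M_1,\ \ bx_e;\qquad\qquad\text{blue: }\ z_ea,\ \ M_2,\ \ y_ex_e .
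\]
In each colour, the map from the smaller endpoint of an edge to the larger one is a strictly increasing partial function.

A red edge \emph{uses} row $2$ at its smaller endpoint and row $1$ at its larger endpoint. A blue edge uses row $3$ at its smaller endpoint and row $2$ at its larger endpoint. At any vertex, rows $1$ and $3$ are used at most once, and row $2$ at most twice. Every vertex has an unused row: row $1$ in $Z$ and $A$, row $2$ in $Y$, and row $3$ in $B$ and $W$.

Give each edge $e$ two entries $e'$ and $e''$. Vertex $v$ gets the columns $4v-3,\dots,4v$. Each of their three rows is filled with
\[
(\sigma,\sigma,\rho,\rho),\qquad(e',\sigma,\sigma,e''),\qquad\text{or}\qquad(e',f',e'',f''),
\]
according to whether it is unused, used by one edge $e$, or used by two edges $e,f$. Here $\sigma$ and $\rho$ denote fresh \emph{filler} entries. Every entry occurs exactly twice, so there are $n=6|V(H')|$ entries.

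We order the entries by giving them distinct real values. An entry that occurs in row $2$ gets the number of the first column in which it occurs there. This covers all edge entries. Because each colour class is increasing, the edge entries in row $1$ have increasing values, and the same holds in row $3$. Give each filler in row $1$ a value slightly above that of the preceding entry, starting from a negative value. Give each filler in row $3$ a value slightly below that of the following entry, ending with a very large value. Now all rows increase weakly. In the columns of $v$, the values in row $2$ lie in $[4v-3,4v]$, those in row $1$ are smaller than $4v-3$, and those in row $3$ are larger than $4v$. Replacing the values by their ranks gives a semistandard tableau of content $n\times2$.

Let $\sigma_v$ be the filler in the first two columns of an unused row at $v$. For each edge $e=uv$, the entry $e'$ lies in one of the first two columns of $u$ and in one of the first two columns of $v$. So it is adjacent to $\sigma_u$ and $\sigma_v$ in $G_T$. Hence $G_T$ contains a subdivision of $H$ and has treewidth $\Omega(n)$.

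Repeating each column $d/2$ times gives content $n\times d$ and does not change the graph. If $4\mid d$, we use the positivity argument of \cite{BCI11}. Evaluate $f_T$ at a sum of $n$ $d$-th powers of general real linear forms. The value is a sum, over all assignments of linear forms to entries, of products of even powers of real determinants. The injective assignments contribute positive terms, so $f_T\ne0$.
\end{proof}

\end{document}
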